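\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{bconj}{The $b$-conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\DeclareMathOperator{\aut}{aut}
\newcommand{\Z}{\mathbb Z}

\title[Flat triples in the $b$-conjecture]{Flat triples in the $b$-conjecture and an obstruction to edge-deletion statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $b$-conjecture of Goulden and Jackson predicts that certain polynomials $h^\lambda_{\mu,\nu}(b)$, defined with Jack polynomials, count bipartite maps weighted by a statistic of non-orientability. We study the triples of partitions whose parts are divisible by $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Their maps are flat surfaces, and in fixed genus each partition has linearly many parts.

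We first show that no statistic defined by deleting edges, beginning with two adjacent ones, can solve the conjecture. This excludes the whole family of Chapuy--Do\l\k{e}ga statistics, and the failure occurs with nine edges. We then prove that the conjecture nevertheless holds for all but finitely many of these triples of Euler genus at most three, with no exception in type $(3,3,3)$. The proof compares a Nekrasov--Okounkov sum with a count of surfaces made of three M\"obius bands. The conjecture for general triples remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coefficients $h^\lambda_{\mu,\nu}$ and the $b$-conjecture}
Put $\alpha=1+b$. Let $J_\theta$ be the Jack polynomial of parameter $\alpha$, written in power sums, and let $j_\theta$ be its squared norm \cite{Mac}. Goulden and Jackson \cite{GJ96b} consider
\[
\tau_b=\sum_\theta t^{|\theta|}\frac{J_\theta(\mathbf p)J_\theta(\mathbf q)J_\theta(\mathbf r)}{j_\theta},
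\qquad
\alpha\, t\frac{\partial}{\partial t}\log\tau_b=\sum_{n\ge1}t^n\sum_{\lambda,\mu,\nu\vdash n}h^\lambda_{\mu,\nu}(b)\,p_\lambda q_\mu r_\nu .
\]
A bipartite map on a closed connected surface has \emph{profile} $(\lambda,\mu,\nu)$ if these partitions list its black degrees, its white degrees and its half face degrees. Its Euler genus, called \emph{genus} below, is
\[
g=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\]
The value $h^\lambda_{\mu,\nu}(1)$ counts the rooted maps of this profile, and $h^\lambda_{\mu,\nu}(0)$ counts the orientable ones \cite{GJ96a,GJ96b}.

\begin{bconj}[\cite{GJ96b}]
Every $h^\lambda_{\mu,\nu}$ belongs to $\mathbb N[b]$. Equivalently, it is the sum of $b^{\vartheta(M)}$ over the rooted maps $M$ of profile $(\lambda,\mu,\nu)$, for a statistic $\vartheta\ge 0$ vanishing exactly on orientable maps.
\end{bconj}

The Matching-Jack conjecture makes the same positivity claim for
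$c^\lambda_{\mu,\nu}=z_\lambda\alpha^{\ell(\lambda)}[t^np_\lambda q_\mu r_\nu]\tau_b$, where $z_\lambda$ is the order of the centralizer of a permutation of type $\lambda$.

\subsection{Former results and main theorems}
Polynomiality in both conjectures is due to Do\l\k{e}ga and F\'eray \cite{DF16,DF17}. Ben Dali \cite{BD23} proved integrality for $c^\lambda_{\mu,\nu}$, and Mozgovoy \cite{Moz26} proved it for $h^\lambda_{\mu,\nu}$. We use these facts in the following form.

\begin{thm}[{\cite{La09,DF17}, \cite[Theorems 3.9 and 3.10]{Moz26}}]\label{thm form}
For a triple of genus $g\geq 0$, the polynomial $h^\lambda_{\mu,\nu}$ is an integer combination of the $b^{g-2i}(1+b)^i$ with $0\le 2i\le g$.
\end{thm}

Only positivity is missing. Chapuy and Do\l\k{e}ga \cite{CD22}, extending La Croix \cite{La09}, obtained it after summing over the partitions $\nu$ of a given length; see \cite{BD22} for matchings. Their statistics are built by deleting edges. Such statistics have been the main candidates for the full conjecture \cite{Dol17,Bur21}, although a related weight is known to fail for Jack characters \cite{DFS14}.

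View maps as ribbon graphs. An edge which is not a bridge is a \emph{border}, a \emph{twisted edge} or a \emph{handle} according as its deletion changes the number of faces by $-1$, $0$ or $+1$.

\begin{defi}
A \emph{deletion weight} $\omega$ is obtained as follows. For every rooted map $M$, choose an order on its edges and delete them in that order. Then $\omega(M)$ is a product of one factor for each edge, depending on its type when it is deleted. The factor is $1$ for a bridge or a border, $b$ for a twisted edge, and any polynomial with non-negative coefficients for a handle.
\end{defi}

The order may depend on $M$ in an arbitrary way. Write $\sigma_j(m)=\sum_{d\mid m}d^j$.

\begin{thm}\label{thm obstruction}
Suppose that $2\sigma_1(m)<3m$, as holds for every odd prime. Let $\omega$ be a deletion weight such that, for every rooted map $M$ of profile $([3^m],[3^m],[3^m])$, two of the first $m$ deleted edges share a vertex. Then
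\[
[b^2]\sum_M\omega(M)\ \ge\ 3m\ >\ 2\sigma_1(m)=[b^2]\,h^{[3^m]}_{[3^m],[3^m]}.
\]
\end{thm}

The hypothesis holds for every recursion which deletes the root edge and moves the root to an adjacent edge. This includes the recursions of \cite{La09,CD22}, whatever choices are made for the handles and for the later steps. Hence no recursion of this kind solves the $b$-conjecture.

Our second theorem shows that the conjecture itself survives in this regime. Call $(\lambda,\mu,\nu)$ \emph{flat of type} $(a_1,a_2,a_3)$ if the parts of $\lambda,\mu,\nu$ are divisible by $a_1,a_2,a_3$ respectively, where
\[
(a_1,a_2,a_3)\in\{(3,3,3),\,(2,4,4),\,(2,3,6)\}.
\]
We put $k=a_3$ and $n=km$. Since $\sum 1/a_i=1$, a flat triple has genus at least $2$. The genus is $2$ when all parts are minimal, and $3$ when exactly one of them is doubled.

\begin{thm}\label{thm main}
Let $(\lambda,\mu,\nu)$ be a flat triple of size $n=km$.
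\begin{enumerate}
\item In genus $2$ we have $h^\lambda_{\mu,\nu}=\sigma_1(m)\bigl(1+b+(k-1)b^2\bigr)$.
\item In genus $3$, if the doubled part is $2a_i$, then
\[
h^\lambda_{\mu,\nu}=\frac{n}{2a_i}\Bigl(A\,b^3+B\,b(1+b)\Bigr),
\]
where
\[
A=(k-1)\bigl(k\sigma_2(m)-a_i\sigma_1(m)\bigr),\qquad B\ge\sigma_2(m)-O\bigl(m\,\sigma_0(m)\bigr).
\]
For $k=3$ we have $B\ge0$ for every $m$.
\end{enumerate}
In particular, the $b$-conjecture holds for all but finitely many flat triples of genus at most $3$, and for all those of type $(3,3,3)$.
\end{thm}

These are partial results: we neither prove nor disprove the general conjectures. For $b=0$, flat triples belong to the Hurwitz theory of elliptic orbifolds \cite{EO06,Eng21}. That theory rests on product formulas for characters, which fail for general $b$.

\subsection{Steps of the proof}
\begin{itemize}
\item Maps of genus $2$ are quotients of a Euclidean tiling. Many are thin Klein bottles, on which a handle can only appear if the deletion begins with one specific perfect matching.
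\item By Theorem \ref{thm form}, a polynomial of genus $3$ is determined by its values at $b=-1$ and $b=1$. At $b=-1$, the Jack polynomials can be replaced by hook products. The resulting sum was evaluated by Carlsson and Okounkov \cite{CO12}.
\item At $b=1$, we construct enough flat surfaces to exceed the leading coefficient.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec prelim} fixes notation. Section \ref{sec two} treats genus $2$ and proves Theorem \ref{thm obstruction}. Section \ref{sec limit} computes the limit $b\to-1$, and Section \ref{sec three} completes the proof of Theorem \ref{thm main}. Section \ref{sec cons} gives two consequences.

\section{Preliminaries}\label{sec prelim}

\subsection{Jack polynomials}
We write $\theta'$ for the conjugate of $\theta$, and $\mathsf a$, $\mathsf l$ for the arm and leg of a box. The multiplicity of $j$ in a partition $\rho$ is $m_j=m_j(\rho)$, and $\aut(\rho)=\prod m_j!$. We have \cite{Stan89,Mac}
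\[
J_\theta=c_\theta P_\theta,\quad j_\theta=c_\theta c'_\theta,\quad
c_\theta=\prod_{\square\in\theta}(\alpha\mathsf a+\mathsf l+1),\quad
c'_\theta=\prod_{\square\in\theta}(\alpha\mathsf a+\mathsf l+\alpha).
\]
The coefficient of $p_1^{|\theta|}$ in $J_\theta$ is $1$. The difference $P_\theta-e_{\theta'}$ is a combination of elementary functions $e_\pi$ with $\pi>\theta'$ in dominance order. With $\partial_i=\partial/\partial p_i$, the operator
\[
\mathcal D=\frac12\sum_{i,j}(i+j)p_ip_j\partial_{i+j}+\frac\alpha2\sum_{i,j}ij\,p_{i+j}\partial_i\partial_j+\frac b2\sum_i i^2p_i\partial_i
\]
acts on $P_\theta$ by the scalar
\[
E_\alpha(\theta)=\frac\alpha2\sum_i\theta_i^2-\frac12\sum_j\theta_j'^{\,2}
=\frac\alpha2\sum_{i,j}\min(i,j)m_im_j-\frac12\sum_jj^2m_j ,
\]
where $m_j=m_j(\theta')$. Finally, $\delta_a$ denotes the specialization $p_a=1$ and $p_i=0$ for $i\ne a$.

\subsection{Flat surfaces}
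Fix a type. Let $T$ be the Euclidean triangle with angles $\pi/a_1,\pi/a_2,\pi/a_3$, with its third vertex at the origin. Its reflection group is $W=\Lambda\rtimes W_0$, where $W_0$ is dihedral of order $2k$. We normalize the lattice $\Lambda$ to have covolume $1$.

A bipartite map with $n$ edges is a union of $2n$ triangles, each spanned by an edge and the center of an adjacent face. A rooting is a choice of one of them. Identifying each triangle with $T$ gives a flat surface of area $n/k$ with holonomy in $W$. A part $j$ of the $i$-th partition gives a point of cone angle $2\pi j/a_i$. Conversely, take a polygon with vertices in $\Lambda$ and glue its sides in pairs by elements of $W$. The resulting surface inherits the tiling, and so carries a bipartite map.

For each of the $k$ reflections $s\in W_0$, choose a primitive vector $e_s\in\Lambda$ with $se_s=-e_s$. The linear form $x_s=\det(e_s,\cdot)$ is $s$-invariant and maps $\Lambda$ onto $\Z$. The vector $v_s=u+su$ is the same for all $u\in\Lambda$ with $x_s(u)=1$.

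\section{Genus two and the proof of Theorem \ref{thm obstruction}}\label{sec two}

\subsection{Tori and Klein bottles}
\begin{proof}[Proof of Theorem \ref{thm main}(1)]
Here there are no cone points. The rooted maps therefore correspond to the subgroups $\Gamma\subset W$ which act freely on the plane with quotient of area $m$. The orientable ones are the $\sigma_1(m)$ sublattices of index $m$ in $\Lambda$.

Any other $\Gamma$ contains no rotation, so its linear part is $\{1,s\}$ for some reflection $s$. The homomorphism $\gamma\mapsto x_s(\gamma(0))$ has image $d\Z$ for some $d\geq 1$. An element of its kernel with linear part $s$ would be a reflection. Hence the kernel is generated by a translation $we_s$ with $w\geq1$, and
\begin{equation}\label{eq Gamma}
\Gamma=\langle z\mapsto z+we_s,\ \gamma\rangle,\qquad \gamma(z)=sz+u,\qquad x_s(u)=d,\qquad wd=m .
\end{equation}
All these groups act freely, and there are $w$ choices of $u$ modulo $we_s$. This gives $k\sigma_1(m)$ rooted Klein bottles. Thus $h(0)=\sigma_1(m)$ and $h(1)=(k+1)\sigma_1(m)$, and Theorem \ref{thm form} concludes.
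\end{proof}

\subsection{Thin maps}
Take the type $(3,3,3)$ and $m\geq2$. Call a map \emph{thin} if $d=1$ in \eqref{eq Gamma}. There are $3m$ rooted thin maps. Each is a quotient of the hexagonal tiling with faces centered on $\Lambda$, and $e=e_s$ joins the centers of two adjacent hexagons.

The $m$ edges perpendicular to $e$ are called \emph{rungs}; they form a perfect matching. The other $2m$ edges form a single cycle, the image of the zigzag line between the rows of faces $x_s=0$ and $x_s=1$.

\begin{lem}\label{lem cycle}
The dual graph of a thin map has only one simple cycle which is two-sided and non-separating. It consists of the duals of all the rungs.
\end{lem}

\begin{proof}
The faces are the points $ie$ with $i\in\Z/m\Z$, and the duals of the rungs form one cycle through them. It suffices to show that a cycle $C$ as in the statement uses no other edge.

There is an integer $c_0$ such that every other dual edge lifts to a segment from $ie$ to $\gamma((c-i)e)$, with $c\in\{c_0,c_0+1\}$. If $i\equiv c-i \pmod m$, this edge is a one-sided loop, so it is not in $C$.

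Otherwise, follow it by the edge from $(c-i)e$ to $\gamma(ie)$. We obtain a simple cycle $C'$ of length two, with deck transformation $\gamma^2$. It separates the Klein bottle into two M\"obius bands. If $C$ contained an edge of $C'$, then $C\cap C'$ would be a single arc, and $C$ could be pushed into one of the bands. But a two-sided simple closed curve in a M\"obius band is separating.
\end{proof}

\begin{prop}\label{prop thin}
Delete the edges of a thin map in any order. If some edge is a handle when it is deleted, then the first $m$ deleted edges are the rungs.
\end{prop}

\begin{proof}
Let $f$ be a handle of the remaining submap $M'$. Deleting a handle lowers the genus by $2$. So the component of $f$ has genus $2$, and its faces are discs in the Klein bottle.

Both sides of $f$ lie on one face of $M'$. We can therefore join them by a simple dual path which crosses only edges already deleted. With the dual of $f$, this path forms a simple cycle $C$. It is non-separating because $f$ is not a bridge. It is two-sided because removing $f$ turns a disc into an annulus, rather than into a M\"obius band.

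By Lemma \ref{lem cycle}, $f$ is a rung and all other rungs have been deleted. Since $M'$ has genus $2$, it has two independent cycles. It therefore still contains the whole zigzag cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm obstruction}]
No two rungs share a vertex. By Proposition \ref{prop thin}, no handle occurs on a thin map. Deleting a twisted edge lowers the genus by $1$, while bridges and borders preserve it. Hence each of the $3m$ rooted thin maps has weight $b^2$. On the other hand, Theorem \ref{thm main}(1) gives $[b^2]h=2\sigma_1(m)$.
\end{proof}

For $m=3$ the polynomial is $4+4b+8b^2$, while nine rooted maps receive the weight $b^2$.

\section{The limit $b\to-1$}\label{sec limit}

In this section and the next, $\tau_b$ and its derivatives are evaluated at $(\delta_{a_1},\delta_{a_2},\delta_{a_3})$. Put $\langle E\rangle=\mathcal D\tau_b/\tau_b$. This series does not depend on the alphabet on which $\mathcal D$ acts.

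\begin{prop}\label{prop limit}
We have
\[
\lim_{\alpha\to0}2\alpha\langle E\rangle=-k(k-1)\sum_{m\ge1}\sigma_2(m)\,t^{km}.
\]
\end{prop}

\subsection{Regular families}
We index a diagram $\theta$ by its column lengths $\rho=\theta'$. Let $f(\rho)$ be a family of rational functions of $\alpha$, with $f(\emptyset)=1$. Set
\[
Z_f=\sum_\rho\frac{f(\rho)\,\xi_\rho}{\alpha^{\ell(\rho)}\aut(\rho)},\qquad
\alpha\log Z_f=\sum_{\rho\ne\emptyset}\frac{\kappa_f(\rho)\,\xi_\rho}{\alpha^{\ell(\rho)-1}\aut(\rho)},
\]
where $\xi_\rho=\prod_i\xi_{\rho_i}$. The $\kappa_f$ are the cumulants of $f$: for $r=\ell(\rho)$ we have $f(\rho)=\sum_\pi\prod_{I\in\pi}\kappa_f(\rho_I)$, summed over the set partitions of $[r]$.

We call $f$ \emph{regular} if $\kappa_f(\rho)=O(\alpha^{\ell(\rho)-1})$ for all $\rho$. Its \emph{symbol} $\Phi_f$ is then the value of $\alpha\log Z_f$ at $\alpha=0$. We write $f\sim_a f'$ if the two symbols agree after setting $\xi_j=0$ for all $j$ not divisible by $a$.

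\begin{lem}\label{lem tree}
A product $f=\prod_if_i$ of regular families is regular. Modulo $\alpha^{r}$,
\[
\kappa_f(\rho)\equiv\sum_{(\pi_i)}\ \prod_i\prod_{I\in\pi_i}\kappa_{f_i}(\rho_I),
\]
where the sum is over the tuples of set partitions of $[r]$ whose incidence graph between elements and blocks is a tree. In particular $\sim_a$ is compatible with products.
\end{lem}

\begin{proof}
Expanding each $f_i$ in cumulants gives the exact formula of Leonov and Shiryaev \cite{LS59}, in which the sum is over connected incidence graphs. A term has order at least $\sum_i(r-|\pi_i|)$ in $\alpha$. For a connected graph this number is at least $r-1$, with equality exactly for trees.
\end{proof}

\begin{lem}\label{lem hooks}
Let $R_l(X,\alpha)$, $l\geq0$, be rational functions which are finite and non-zero at $(0,0)$. Then $f(\rho)=\prod_{\square\in\theta}R_{\mathsf l}(\alpha\mathsf a,\alpha)$ is regular, and its symbol depends only on the functions $R_l(X,0)$.
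\end{lem}

\begin{proof}
The constants $R_l(0,0)$ only rescale the $\xi_j$, so we may take them equal to $1$. The boxes of row $i$ lying in columns of length $j$ have leg $j-i$. Their arms are $m_i+\dots+m_{j-1}+c$ with $0\le c<m_j$. Hence the coefficient of $\alpha^d$ in $\log f$ is a polynomial in the $m_j$ of degree at most $d+1$. Its part of degree $d+1$ depends only on the $R_l(X,0)$.

Expand these polynomials in the basis $\prod_j\binom{m_j}{n_j}$. This gives
\[
\log f(\rho)=\sum_{\emptyset\ne I\subset[r]}\phi(\rho_I),\qquad \phi(\rho_I)=O\bigl(\alpha^{\max(1,|I|-1)}\bigr),
\]
and the coefficient of $\alpha^{|I|-1}$ in $\phi(\rho_I)$ depends only on the $R_l(X,0)$. Now $\kappa_f(\rho)$ is the sum of $\prod_I(e^{\phi(\rho_I)}-1)$ over the connected hypergraphs on $[r]$, the product being over hyperedges. Such a hypergraph satisfies $\sum_I(|I|-1)\ge r-1$. Both claims follow.
\end{proof}

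The regularity in the next lemma is a form of the strong factorization property of Do\l\k{e}ga and F\'eray \cite{DF17}. We follow their argument, because we also need the uniqueness that it provides.

\begin{lem}\label{lem Jack}
The family $P_\theta$ is regular, and for every $a\ge1$,
\[
P_\theta(\delta_a)\ \sim_a\ (-1)^{(a-1)|\theta|/a}\prod_{\square\in\theta,\ a\mid\mathsf l+1}\frac1{\alpha\mathsf a+\mathsf l+1}.
\]
\end{lem}

\begin{proof}
Let $\Psi=\alpha\log Z_P=\sum\Psi_\rho\xi_\rho$, and put $N_j=\xi_j\,\partial/\partial\xi_j$. Triangularity of $P_\theta$ gives
\begin{equation}\label{eq triang}
\Psi_{[j]}=e_j,\qquad \Psi_\rho\in V_\rho:=\operatorname{Span}\{e_\pi:\pi>\rho\}\quad\text{if }\ell(\rho)\ge2 .
\end{equation}
The eigenvalue equation for $\mathcal D$ becomes
\begin{multline}\label{eq HJ}
\sum_{i,j}(i+j)p_ip_j\partial_{i+j}\Psi+b\sum_ii^2p_i\partial_i\Psi+\sum_{i,j}ij\,p_{i+j}\bigl(\partial_i\Psi\,\partial_j\Psi+\alpha\,\partial_i\partial_j\Psi\bigr)\\
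=\sum_{i,j}\min(i,j)\bigl(N_i\Psi\,N_j\Psi+\alpha N_iN_j\Psi\bigr)-\sum_jj^2N_j\Psi .
\end{multline}
Its coefficient of $\xi_\rho$ expresses $(\mathcal D-E_\alpha(\theta))\Psi_\rho$ in terms of coefficients with fewer parts.

At $\alpha=0$ the operator $\mathcal D$ is a derivation, and $\mathcal De_\pi=-\frac12\sum_i\pi_i^2\,e_\pi$. We have $\sum\pi_i^2>\sum\rho_i^2$ whenever $\pi>\rho$. So $\mathcal D-E_\alpha(\theta)$, which preserves $V_\rho$, is invertible on it at $\alpha=0$. By induction, $\Psi$ has no pole at $\alpha=0$. Moreover, its value $\Phi(\mathbf p,\xi)$ there is the only solution of \eqref{eq triang} and \eqref{eq HJ} at $\alpha=0$.

Now substitute
\[
p_{ai}\mapsto a\,p_i,\qquad \xi_{aj}\mapsto(-1)^{(a-1)j}a\,\xi_j,
\]
and send all other variables to $0$. Write the image of $\Phi$ as $a\widetilde\Phi$. The substitution sends $e_{aj}$ to $(-1)^{(a-1)j}e_j$ and kills the other $e_j$, so $\widetilde\Phi$ satisfies \eqref{eq triang}. By homogeneity it kills $\partial_i\Phi$ when $a\nmid i$, and it sends $\partial_{ai}\Phi$ to $\partial_i\widetilde\Phi$. Each of the five sums in \eqref{eq HJ} at $\alpha=0$ is therefore sent to $a^3$ times the same sum for $\widetilde\Phi$. By uniqueness, $\widetilde\Phi=\Phi$.

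Consequently, if $\xi_j=0$ for $a\nmid j$, then
\[
\Phi(\delta_a,\xi)=a\,\Phi(\delta_1/a,\xi^*),\qquad \xi_j^*=(-1)^{(a-1)j}\xi_{aj}/a .
\]
Using the Jack parameter $\alpha/a$, the right-hand side is the limit of
\[
\alpha\log\sum_\eta P^{(\alpha/a)}_\eta(\delta_1/a)\,\frac{\xi^*_{\eta'}}{(\alpha/a)^{\ell(\eta')}\aut(\eta')}.
\]
Finally $P^{(\alpha/a)}_\eta(\delta_1/a)=\prod_{\square\in\eta}(\alpha\mathsf a+a\mathsf l+a)^{-1}$. This is the product in the statement, for the diagram with $\theta'=a\eta'$.
\end{proof}

\subsection{A Nekrasov--Okounkov sum}
We use the following evaluation, whose first formula extends one of Nekrasov and Okounkov. It is the case of the affine plane in \cite{CO12}, written by localization.

\begin{thm}[{Carlsson--Okounkov \cite[Corollaries 1 and 3]{CO12}}]\label{thm CO}
Give each partition $\eta$ the weight
\[
q^{|\eta|}\prod_{\square\in\eta}\frac{(\beta\mathsf a+\mathsf l+1+y)(\beta\mathsf a+\mathsf l+\beta-y)}{(\beta\mathsf a+\mathsf l+1)(\beta\mathsf a+\mathsf l+\beta)},
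\]
and let $\chi=(1+y)(\beta-y)/\beta$. The total weight is $\prod_{m\ge1}(1-q^m)^{-\chi}$. The mean of the content sum $\sum_{(i,j)\in\eta}\bigl(\beta(j-1)-(i-1)\bigr)$ is
\[
\tfrac12(\beta-1)\chi\sum_{m\ge1}\bigl(\sigma_2(m)-\sigma_1(m)\bigr)q^m .
\]
\end{thm}

Since $E_\beta(\eta)$ is the content sum plus $\frac12(\beta-1)|\eta|$, its mean is $\frac12(\beta-1)\chi\sum\sigma_2(m)q^m$.

\begin{proof}[Proof of Proposition \ref{prop limit}]
The boxes of leg $0$ contribute $\alpha^{\ell(\rho)}\aut(\rho)$ to $c'_\theta$. Hence $\tau_b$ is the value of $Z_f$ at $\xi_j=t^j$, where $f=f_0f_1f_2f_3$ and
\[
f_0=c_\theta^2\prod_{\mathsf l\ge1}(\alpha\mathsf a+\mathsf l+\alpha)^{-1},\qquad f_i=P_\theta(\delta_{a_i})\quad(i=1,2,3).
\]
These four families are regular. Also, $2\alpha\langle E\rangle$ is the right-hand side of \eqref{eq HJ} for $\Psi=\alpha\log Z_f$, evaluated at $\xi_j=t^j$. Its limit therefore depends only on $\Phi_f$.

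We claim that $\Phi_f$ involves only the variables $\xi_j$ with $k\mid j$. For $i\geq1$, homogeneity gives $\kappa_{f_i}(\rho_I)=0$ unless $a_i$ divides $|\rho_I|$. Take a tree with a non-zero contribution in Lemma \ref{lem tree}, and root it. Suppose that some element $x\in[r]$ has $k\nmid\rho_x$, and choose it as far from the root as possible. At least two of its blocks in $\pi_1,\pi_2,\pi_3$ are children of $x$. All other parts in these blocks are divisible by $k$, so two of the $a_i$ divide $\rho_x$. But any two of the $a_i$ have least common multiple $k$. This contradiction proves the claim.

It remains to consider the diagrams with $\theta'=k\eta'$. Replace $f_1,f_2,f_3$ by the products of Lemma \ref{lem Jack}. Their signs multiply to $1$, because $\sum(1-1/a_i)=2$.

A box of $\eta$, with $Y=\alpha\mathsf a+k\mathsf l$, corresponds to $k$ consecutive boxes in a column of $\theta$. The number of indices $i$ with $a_i\mid j$ is $0$ for $j\in\{1,k-1\}$, is $1$ for $1<j<k-1$, and is $3$ for $j=k$. Up to shifts by $\alpha$, the $k$ boxes thus contribute
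\[
\frac{(Y+1)(Y+k-1)}{Y(Y+k)},
\]
with the factor $Y$ omitted when $\mathsf l=0$. By Lemma \ref{lem hooks}, $\Phi_f$ is the limit of
\[
\alpha\log\sum_\eta\xi_{k\eta'}\prod_{\square\in\eta}\frac{(Y+1)(Y+\alpha+k-1)}{(Y+k)(Y+\alpha)} .
\]
At $\xi_j=t^j$ this is the sum of Theorem \ref{thm CO}, with $q=t^k$, $\beta=\alpha/k$ and $y=1/k-1$. We have $E_\alpha(\theta)=k^2E_\beta(\eta)$ and $\alpha\chi\to(k-1)/k$. The proposition follows.
\end{proof}

\section{Genus three}\label{sec three}

Consider the flat triple of genus $3$ whose doubled part lies in the third partition. Its maps have a single cone point, of angle $4\pi$, at the center of a face. Let $g_m$ be the number of these maps rooted at one of the $4k$ triangles around that point. The root determines a developing map, so the linear holonomy of a rooted map is a well-defined subgroup of $W_0$.

\subsection{Surfaces with one cylinder}
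\begin{lem}\label{lem cylinder}
For each reflection $s\in W_0$, at least $2(\sigma_2(m)-\sigma_1(m))$ of these rooted maps have linear holonomy $\{1,s\}$.
\end{lem}

\begin{proof}
Fix a ray from the origin through the interior of $T$, not parallel to $e=e_s$. Choose the sign of $e$ so that $x_s>0$ on the ray. Take $w,d\geq1$ with $wd=m$, an integer $0<w_1<w$, and $u\in\Lambda$ modulo $we$ with $x_s(u)=d$.

Form the cylinder $\{0\le x_s\le d\}/\Z we$. Cut its bottom at $0$ and $w_1e$, and its top at $u$ and $u+w_1e$. Glue the first bottom segment to the first top segment, and the second to the second. Use a translation for one pair, and an element of $W$ with linear part $s$ for the other; there are two ways to do so. The four cut points become one point of angle $4\pi$. Root the map at the triangle containing the beginning of the ray.

From the rooted map we recover the cylinder by cutting along the saddle connections parallel to $e$. The root marks the point $0$ and orients the bottom, so all the choices are recovered. Their number is $\sum_{w\mid m}2w(w-1)$.
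\end{proof}

\subsection{Surfaces with three M\"obius bands}
\begin{lem}\label{lem bands}
At least $(k-1)(k-2)\sigma_2(m)-O(m\sigma_0(m))$ of these rooted maps have more than one reflection in their linear holonomy.
\end{lem}

\begin{proof}
\emph{Construction.} Choose a set of three reflections $\{s_1,s_2,s_3\}$. There are positive integers $n_1,n_2,n_3$ with greatest common divisor $1$ such that $\sum\pm n_iv_{s_i}=0$. For each $l\ge1$ there are, up to translation, two lattice triangles $P_1P_2P_3$ with sides $P_{i+1}-P_i=\pm l\,n_iv_{s_i}$. Let $L$ be the length of the longest side.

Outside each side, choose a point $Q_i\in\Lambda$ with
\[
(1+s_i)(Q_i-P_i)=P_{i+1}-P_i,
\]
at distance more than $2L$ from that side. Then $P_iQ_iP_{i+1}$ is isosceles, and the glide reflection $z\mapsto Q_i+s_i(z-P_i)$ sends $P_iQ_i$ to $Q_iP_{i+1}$. Glue the hexagon $P_1Q_1P_2Q_2P_3Q_3$ by these three elements of $W$. Its six vertices become one point of angle $4\pi$. Each isosceles triangle becomes a flat M\"obius band. The core of this band has length at most $L/2$, and lies at distance more than $L$ from its boundary.

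\emph{Recovering the hexagon.} Call a one-sided simple closed geodesic \emph{remote} if its distance to the cone point exceeds its length. The three cores are remote, and a remote geodesic contained in a band is its core. A remote geodesic meeting the central triangle would have length less than $L$, so it would avoid the cores. This is impossible, since the complement of the cores is orientable.

The surface therefore determines the cores, and then the bands and the central triangle. Isomorphisms between these maps are thus induced by elements of $W$ acting on hexagons. A $W_0$-orbit of hexagons modulo translation, with stabilizer of order $c$, has $2k/c$ elements and gives $4k/c$ rooted maps. The number of rooted maps is hence twice the number of hexagons.

\emph{Counting.} Moving $Q_i$ outwards by $\pm e_{s_i}$ increases the area by $ln_i$. For $l=1$ the area is an integer, since the resulting map has a flat profile. Dilating such a hexagon by $l$ shows that, at scale $l$, all areas are multiples of $l$. The smallest one is $O(l^2)$.

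So $l$ must divide $m$, and we count the solutions $j_i\geq0$ of an equation $\sum n_ij_i=m/l-O(l)$. Their number is
\[
\frac{(m/l)^2}{2n_1n_2n_3}+O(m).
\]
This estimate also covers the case where the right-hand side of the equation is negative, because then $(m/l)^2=O(m)$. Summing over $l$ and over the two triangles, we get $2S\sigma_2(m)+O(m\sigma_0(m))$ rooted maps, where
\[
S=\sum_{\{s_1,s_2,s_3\}}\frac1{n_1n_2n_3}.
\]
The vectors $\pm v_s$ form a root system of type $A_2$, $C_2$ or $G_2$. The relations among three roots are as follows.
\[
\begin{array}{c|cccc|c}
k&(1,1,1)&(1,1,2)&(1,1,3)&(1,2,3)&S\\ \hline
3&1&0&0&0&1\\
4&2&2&0&0&3\\
6&5&6&3&6&10
\end{array}
\]
In each case $2S=(k-1)(k-2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}(2)}
Let the derivatives act on the $i$-th alphabet, and put
\[
G_i=2a_i\alpha\,\partial_{2a_i}\log\tau_b,\qquad H=a_i\alpha\,\partial_{a_i}\log\tau_b,\qquad
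R_i=\alpha\sum_{j+j'=a_i}jj'\,\partial_j\partial_{j'}\log\tau_b .
\]
By Theorem \ref{thm form}, $[t^{km}]G_i=Ab^3+Bb(1+b)$ for some numbers $A$ and $B$, normalized as in the statement. The coefficients of $H$ are the polynomials of Theorem \ref{thm main}(1), and those of $R_i$ are polynomials in $b$.

For $0<j<a_i$ we have $\partial_j\tau_b=0$, because the other two alphabets force the degree to be a multiple of $k$. The definition of $\mathcal D$ then gives
\begin{equation}\label{eq legs}
2\alpha\langle E\rangle=G_i+b\,a_iH+\alpha R_i .
\end{equation}
At $\alpha=0$, Proposition \ref{prop limit} turns this into
\[
-k(k-1)\sigma_2(m)=-A-a_i(k-1)\sigma_1(m),
\]
which is the formula for $A$.

Take $i=3$ and $b=1$, so that $A+2B=g_m$. If $k=3$, Lemma \ref{lem cylinder} gives $g_m\ge6(\sigma_2(m)-\sigma_1(m))=A$. Hence $B\ge0$, and by symmetry this holds for every $i$. For any $k$, Lemmas \ref{lem cylinder} and \ref{lem bands} give
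\[
g_m\ge\bigl(k(k-1)+2\bigr)\sigma_2(m)-O(m\sigma_0(m)).
\]
This proves the bound on $B$ for $i=3$.

The left-hand side of \eqref{eq legs} does not depend on $i$, and $\sigma_1(m)\le m\sigma_0(m)$. To treat $i=1,2$, it thus suffices to show that $[t^{km}]R_i=O(m)$ at $b=1$, for each $i$. Up to a bounded factor, this coefficient is at most the number of unrooted maps whose flat surface is a projective plane of area $m$ with two cone points, both of angle less than $2\pi$.

The Delaunay triangulation \cite{Thu98} of such a surface has two triangles and three edges, all of length $O(m)$. Develop the two triangles in the plane. There are boundedly many choices for the gluing pattern, the linear parts of the gluings, and the classes of the vertices modulo $\Lambda$. Once these are fixed, the map is determined by the three edge vectors. They lie in a fixed lattice and satisfy two vector equations.

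The four scalar equations are independent: a relation between them would give a non-zero covector invariant under the holonomy, which contains a non-trivial rotation. The edge vectors therefore range over a lattice of rank at most $2$, on which the area is a quadratic form. This form takes the value $m$ at $O(m)$ points of size $O(m)$, as required.

Finally, $A\geq0$, $\sigma_2(m)\ge m^2$ and $\sigma_0(m)=o(m)$. With the integrality in Theorem \ref{thm form}, this gives the last assertion of Theorem \ref{thm main}. \qed

\begin{rmq}
For $k=6$ the number $A$ is about $30\sigma_2(m)$. The surfaces of Lemma \ref{lem cylinder} supply only about $12\sigma_2(m)$, and those of Lemma \ref{lem bands} about $20\sigma_2(m)$. Positivity comes from the inequality $12+20>30$. We expect that $B\sim\sigma_2(m)$, but we have proved only the lower bound.
\end{rmq}

\section{Some consequences}\label{sec cons}

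\subsection{The Matching-Jack conjecture}
\begin{cor}
We have $c^\lambda_{\mu,\nu}\in\mathbb N[b]$ for every flat triple of genus $2$, and for every flat triple of type $(3,3,3)$ and genus $3$.
\end{cor}

\begin{proof}
Expand $\tau_b=\exp(\log\tau_b)$. Then $c^\lambda_{\mu,\nu}$ is a non-negative combination of terms $\alpha^{\ell(\lambda)-r}h_1\cdots h_r$ with $r\le\ell(\lambda)$. Each $h_j$ is indexed by a flat triple of the same type, with no more doubled parts than $(\lambda,\mu,\nu)$. Theorem \ref{thm main} gives positivity, and \cite{BD23} gives integrality.
\end{proof}

\subsection{A solution cannot count crosscaps}
By \eqref{eq Gamma}, a thin map is a cylinder of circumference $|v_s|$ and length $m|e_s|/2$, closed by a crosscap at each end. For large $m$ these are two small crosscaps far from each other. One would expect a measure of non-orientability to equal $2$ on such a map. This is ruled out, whether or not the statistic is defined by deletions.

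\begin{cor}
Let $\vartheta$ be any statistic solving the $b$-conjecture, and let $m$ be an odd prime. Then $\vartheta=1$ on at least $m-2$ of the $3m$ rooted thin maps.
\end{cor}

\begin{proof}
By Theorem \ref{thm main}(1), $\vartheta$ takes only the values $1$ and $2$ on the Klein bottles of this profile, and it takes the value $2$ exactly $2m+2$ times.
\end{proof}

\end{document}
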